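\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\cU}{{\cal U}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\begin{document}

\title{A Sharp Sound-Speed Bound and Nonlinear Stability for the
Emergent Universe by Tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Emergent Universe by tunneling needs a static state that survives
until its false vacuum decays. We prove that, with any number of
barotropic fluids and of scalar fields with positive sigma-model
kinetic terms, the Einstein static universe can be linearly stable only
if $c_s^2>1/3$. The bound is sharp in Jordan-Brans-Dicke theory. In
that theory we then go beyond linear order. For generic parameters in
the linearly stable region, all small homogeneous and isotropic
oscillations about the static state with the inflaton at rest remain
small forever. So do most of them when the inflaton is excited, and all
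of them, even with diagonal Bianchi IX anisotropy, for exponentially
long times. On a resonant surface, however, the linearly stable state
is nonlinearly unstable. We also integrate the motion of a thin vacuum
wall in the stable background.
\end{abstract}

\maketitle

\section{Introduction}

Inflation \cite{inflation} accounts for the main features of the
observed universe, but it leaves open whether the universe had a
beginning. A spacetime that expands on average along its past-directed
geodesics is past incomplete \cite{BGV}. Emergent Universe (EU) models
\cite{EU} avoid this conclusion by starting from a closed Einstein
Static (ES) state. In the version proposed by Labra\~na \cite{L12}, the
inflaton rests in a false vacuum during the static period, which ends
when a bubble of true vacuum nucleates.

In General Relativity (GR) the ES state has a growing homogeneous mode
\cite{Eddington}, although its inhomogeneous modes are bounded when the
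sound speed obeys $c_s^2>1/5$ \cite{HG,BEMT}. Del Campo, Herrera and
Labra\~na \cite{dC07,dC09} showed that a Jordan-Brans-Dicke (JBD) field
can remove the homogeneous instability. Labra\~na and Cossio \cite{LC}
combined this mechanism with the tunneling exit. They found conditions
for stability under linear homogeneous and isotropic perturbations,
which can be met by a fluid $P=(\gamma-1)\rho$ for every $\gamma>2/3$
other than $4/3$. They expected inhomogeneous modes to bring no further
instability, and they followed the bubble numerically for $\gamma=0.7$,
$1$ and $1.3$.

Inhomogeneous modes have been studied in theories with one scalar and
one fluid. Huang, Wu and Yu \cite{HWY} found that JBD theory admits
linearly stable static states, under tighter conditions than the
homogeneous ones. Miao, Wu and Yu \cite{MWY} excluded dust and
radiation in scalar-tensor gravity, and Huang, Huang and Xu \cite{HHX}
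later reported stability in the narrow range
$(19+\sqrt{201})/24<\gamma\le7/5$. Related analyses exist for $f(R)$
gravity \cite{SB} and for scalar-fluid theories \cite{BTW}. Recent work
has turned to the quantum decay of the static state \cite{MV,LO,recent}.

Two classical questions remain. The first is whether ordinary matter
could support a stable static state if more fields, more fluids or
other couplings were allowed. The second is whether a linearly stable
JBD state is stable at all. One of its two homogeneous modes has
negative energy, so the modes can grow together without violating the
Hamiltonian constraint. For a perturbation of size $r$, the linear
approximation is guaranteed only for times short compared with $1/r$,
whereas vacuum decay takes an exponentially long time. Invariant tori
and resonances around a static universe have been studied in a
braneworld model \cite{MST}, but we know of no nonlinear stability
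proof for the JBD state.

In this paper we answer the first question in the negative: for any
number of fields and fluids, stability requires $c_s^2>1/3$. In
particular, all the backgrounds used as examples in Ref.~\cite{LC} are
exponentially unstable. We answer the second question for spatially
homogeneous perturbations, by proving nonlinear stability for generic
parameters and nonlinear instability at a $2{:}1$ resonance.

The plan is the following. Section~\ref{s:bound} proves the sound-speed
bound. Section~\ref{s:linear} gives the exact region of linear
stability of the JBD model and shows that the bound is sharp.
Section~\ref{s:nonlinear} contains the nonlinear results.
Section~\ref{s:bubble} treats the bubble, and Sect.~\ref{s:concl}
collects the conclusions.

\section{The ES State in Scalar-Tensor Theories}\label{s:bound}

In this section we derive a condition for stability that does not
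depend on the potentials or the couplings. We use the Einstein frame,
the signature $(-+++)$ and $8\pi G=1$.

Consider finitely many scalars $\chi^A$ with kinetic term
$-\frac12{\cal G}_{AB}(\chi)\nabla\chi^A\cdot\nabla\chi^B$, where
${\cal G}_{AB}$ is positive definite, and finitely many barotropic
fluids with number densities $n_j$ and velocities $u_j^\mu$. The
potential and the fluids are described together by an arbitrary smooth
energy density $e(n_1,n_2,\dots;\chi)$. We write
$e_j=\partial e/\partial n_j$ and assume that the enthalpies
$h_j=n_je_j$ are positive. Omitting terms quadratic in $\nabla\chi$,
the field equations are \cite{DEF,AC}
\begin{gather}
G_{\mu\nu}=\sum_jh_ju_{j\mu}u_{j\nu}+p\,g_{\mu\nu},\qquad
p=\sum_jh_j-e,\\
\nabla_\mu(n_ju_j^\mu)=0,\qquad
u_j^\mu\left[\nabla_\mu(e_ju_{j\nu})-\nabla_\nu(e_ju_{j\mu})\right]=0,
\qquad \Box\chi^A={\cal G}^{AB}\frac{\partial e}{\partial\chi^B}.
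\end{gather}
A scalar-tensor theory whose matter couples to the metric
$A^2(\chi)g_{\mu\nu}$ is the case
\begin{equation}\label{est}
e=W(\chi)+A^4\sum_j\rho_j(n_j/A^3).
\end{equation}

The ES state has constant $n_j$ and $\chi^A$, and its space is a
three-sphere, whose radius we take as the unit of length. It satisfies
$e=3$, $\sum_jh_j=2$ and $\partial e/\partial\chi^A=0$. We choose field
coordinates with ${\cal G}_{AB}=\delta_{AB}$ at this point, and put
$\delta_j=\delta n_j/n_j$ and $X^A=\delta\chi^A$. These variables are
gauge invariant, since the background values are constant. We call the
state \emph{linearly stable} if every harmonic of every linear
perturbation is bounded in time, up to a gauge transformation.

Let $Q(\delta_j,X)$ be the quadratic term in the Taylor series of $e$.
When all the $\delta_j$ have a common value $\delta$, it takes the form
\begin{equation}\label{Q}
Q=c_s^2\,\delta^2+\delta\;q\cdot X+\tfrac12X\cdot MX,
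\end{equation}
which defines a number $c_s^2$, a vector $q$ and a symmetric matrix
$M$. Here $c_s$ is the adiabatic sound speed at fixed $\chi$. For
Eq.~(\ref{est}), $c_s^2$ is the average of the $dP_j/d\rho_j$ with
weights $h_j$. We abbreviate $b=1+3c_s^2$ and expand in harmonics with
$\nabla^2=-k^2$, $k^2=\ell(\ell+2)$.

For $\ell=0$ we take a scale factor $1+\alpha$ and fixed particle
numbers, so that $\delta_j=\delta=-3\alpha$. This solves the linearized
Friedmann equation. Since $\delta e=2\delta$ and
$\delta p=2c_s^2\delta+q\cdot X$, the Raychaudhuri equation
$\ddot\alpha=-(\delta e+3\delta p)/6$ and the scalar equations give
\begin{equation}\label{l0}
\ddot\delta=b\,\delta+\tfrac32\,q\cdot X,\qquad
\ddot X=-MX-q\,\delta .
\end{equation}

For $\ell\ge2$ we use the longitudinal gauge. The traceless Einstein
equation makes the two potentials equal, so that
$ds^2=-(1+2\Psi)dt^2+(1-2\Psi)d\Omega_3^2$. Let $s_j$ be the velocity
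potentials, $\kappa=k^2-3$ and $\bar\delta=\frac12\sum_jh_j\delta_j$.
The Hamiltonian constraint and the continuity, Euler and scalar
equations are
\begin{equation}\label{l2}
\begin{gathered}
\kappa\Psi=-\bar\delta,\qquad \dot\delta_j-3\dot\Psi=k^2s_j,\\
h_j(\dot s_j+\Psi)=-\frac{\partial Q}{\partial\delta_j},\qquad
\ddot X+k^2X=-\frac{\partial Q}{\partial X}.
\end{gathered}
\end{equation}
Summing over the fluids gives $2\dot\Psi=-\sum_jh_js_j$ and
$2\ddot\Psi-2\Psi=\delta p$, which are the remaining Einstein
equations. After elimination of $\Psi$ and $s_j$, Eqs.~(\ref{l2}) are
the Euler-Lagrange equations of $T_\ell-P_\ell$, with
\begin{equation}\label{TP}
T_\ell=\frac1{2k^2}\Big(\sum_jh_j\dot\delta_j^2
+\frac6\kappa\,\dot{\bar\delta}^{\,2}\Big)+\frac12|\dot X|^2,\qquad
P_\ell=Q-\frac{\bar\delta^2}{\kappa}+\frac{k^2}2|X|^2 .
\end{equation}
The form $T_\ell$ is positive definite. Hence all solutions are bounded
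if and only if $P_\ell$ is positive definite, and some solution grows
exponentially if $P_\ell$ takes a negative value. Note also that
$P_\ell\ge P_2$.

We now show that the coupling needed to stabilize Eq.~(\ref{l0})
produces a negative direction of $P_\ell$ unless the matter is stiff
enough. Write Eq.~(\ref{l0}) as $\ddot Z=-NZ$, with $Z=(\delta,X)$. The
matrix $N$ is symmetric with respect to the indefinite form
\begin{equation}\label{B}
B(Z,Z')=-\tfrac23\,\delta\,\delta'+X\cdot X' .
\end{equation}
Suppose that no homogeneous perturbation grows exponentially. Then all
eigenvalues of $N$ are real and nonnegative.

In this case $N$ has a real eigenvector with $B(Z,Z)\le0$. This is an
elementary instance of Pontryagin's theorem \cite{Pontryagin}. If $N$
is diagonalizable, its eigenspaces are $B$-orthogonal, so $B$ cannot be
positive definite on all of them. Otherwise there is an eigenvector of
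the form $Z=(N-x)Z'$ with eigenvalue $x$, and then
$B(Z,Z)=B(Z',(N-x)Z)=0$.

Such an eigenvector has $\delta\ne0$, so we may take it to be $(1,X)$,
with eigenvalue $x\ge0$. Equations (\ref{l0}) and (\ref{B}) give
\begin{equation}\label{eig}
|X|^2\le\tfrac23,\qquad q\cdot X=-\tfrac23(x+b),\qquad
X\cdot MX=x|X|^2+\tfrac23(x+b).
\end{equation}
We evaluate $P_\ell$ on this same $X$, with all the $\delta_j$ equal to
$\kappa$. By Eq.~(\ref{eig}), $q$ and $M$ drop out:
\begin{align}
3P_\ell&=(b-1)\kappa^2-3\kappa-2\kappa(x+b)+(x+b)
+\tfrac32(x+k^2)|X|^2\nonumber\\
&\le b(\kappa-1)^2-(k^2+2x)(\kappa-1)\nonumber\\
&=(k^2-4)\left[3c_s^2(k^2-4)-4-2x\right].\label{key}
\end{align}
For $\ell=2$ the square bracket is $12c_s^2-4-2x$. If the state is
linearly stable, then $x>0$ and $P_2>0$, so that $0<x<6c_s^2-2$. We
have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For any number of scalars and
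fluids and any function $e$, linear stability of the ES state requires}
\begin{equation}\label{bound}
c_s^2>\tfrac13 .
\end{equation}
\emph{If no homogeneous mode grows exponentially, then every $\ell\ge2$
with $3c_s^2\,[\ell(\ell+2)-4]<4$ carries an exponentially growing
mode. In particular, $c_s^2<1/3$ always implies exponential
instability.}\medskip

Thus no mixture of fluids with $dP_j/d\rho_j\le1/3$ supports a stable
ES state in any theory of the form (\ref{est}). This contains the dust
and radiation cases of Ref.~\cite{MWY} for a ghost-free scalar. No sign
condition on $M$ was used, so tachyonic directions do not help.

\section{False Vacuum and Linear Stability in JBD Theories}
\label{s:linear}

We now specialize to the model of Ref.~\cite{LC}. For one scalar and
one fluid, the mode equations and the existence of stable solutions are
known \cite{HWY,MWY,HHX}. What we need here is the whole stable region,
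in a form suited to the nonlinear analysis. The action is
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac\phi2R-\frac{\omega}{2\phi}(\nabla\phi)^2
-V(\phi)-\frac12(\nabla\psi)^2-U(\psi)+{\cal L}_m\right],
\end{equation}
with $D\equiv2\omega+3>0$ and a fluid $P=(\gamma-1)\rho$, $\gamma>0$.
The inflaton has a false vacuum $\psi_F$, where $U=U_F$, $U'=0$ and
$U''>0$. The static solution is given by \cite{LC}
\begin{equation}\label{static}
a_0^2V'(\phi_0)=3,\qquad \gamma\rho_0a_0^2=2\phi_0,\qquad
\rho_0+U_F+V(\phi_0)=3\phi_0/a_0^2 .
\end{equation}
We define $v_j=a_0^2\phi_0^{\,j-1}V^{(j)}(\phi_0)$ and
$\mu^2=a_0^2U''(\psi_F)$, and rescale so that $a_0=\phi_0=1$.

The Einstein metric is $\phi g_{\mu\nu}$, and the field-space metric is
$d\chi^2+d\psi^2/\phi$, with $\chi=\sqrt{D/2}\,\ln\phi$. If $n=1$ in
the static state, then
\begin{equation}
e=\frac{V(\phi)+U(\psi)}{\phi^2}+\rho_0\,n^\gamma\phi^{(3\gamma-4)/2}.
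\end{equation}
The inflaton decouples at linear order and oscillates with squared
frequency $k^2+\mu^2$. For the field $\chi$, differentiation of $e$ and
Eq.~(\ref{static}) give
\begin{equation}\label{par}
c_s^2=\gamma-1,\quad b=3\gamma-2,\quad
q=(3\gamma-4)\sqrt{\frac2D},\quad M=\frac{2v_2+9\gamma-18}{D}.
\end{equation}
The squared frequencies $x_\pm=w_\pm^2$ of Eq.~(\ref{l0}) are the roots
of $(x+b)(x-M)+\frac32q^2=0$, in agreement with Ref.~\cite{LC}. They
obey
\begin{equation}\label{vieta}
x_++x_-=M-b,\quad x_+x_-=\tfrac32q^2-bM,\quad
(x_++b)(x_-+b)=\tfrac32q^2 .
\end{equation}
With a single fluid the Friedmann equation forces $\delta=-3\alpha$, so
Eq.~(\ref{l0}) describes all $\ell=0$ perturbations of $a$, $\phi$ and
$\rho$. They are bounded exactly when $0<x_-<x_+$. Indeed, a double
root gives a Jordan block if $q\neq0$, while $q=0$ gives the root
$x=-2$.

The scalar modes with $\ell\ge2$ are all bounded exactly when $P_2$ is
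positive definite, that is, when $M+8>0$ and
$(5\gamma-6)(M+8)>\frac52q^2$. By Eq.~(\ref{vieta}),
\begin{equation}\label{ident}
3\left[(5\gamma-6)(M+8)-\tfrac52q^2\right]
=32(3\gamma-4)-8(x_++x_-)-5x_+x_- .
\end{equation}
If this quantity and $x_\pm$ are positive, then $\gamma>4/3$ and
$M>b>2$, so the condition $M+8>0$ is automatic.

The other modes impose nothing more. For $\ell=1$ the Hamiltonian
constraint gives $\delta=0$, and then $\ddot X+(M+3)X=0$. In the
comoving gauge with zero shift, the Euler equation makes the lapse
perturbation equal to $-qX/2$, and the continuity equation makes the
spatial metric constant in time. Vector and tensor modes do not involve
the scalars, so they are bounded as in GR \cite{BEMT}.

\medskip\noindent\textbf{Result 2.} \emph{The state (\ref{static}) is
linearly stable if and only if}
\begin{equation}\label{region}
0<x_-<x_+,\qquad 8(x_++x_-)+5x_+x_-<32(3\gamma-4).
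\end{equation}

To express this in the original parameters, let $\gamma>4/3$. When
$x_+x_->0$, the conditions $M>b$ and $(M+b)^2>6q^2$ for distinct
positive roots are equivalent to $3q^2>2b^2$ and $M+b>\sqrt6\,q$. With
Eq.~(\ref{par}), the region (\ref{region}) becomes
\begin{gather}
\gamma>\frac43,\qquad
\frac{(3\gamma-4)^2}{(3\gamma-2)(5\gamma-6)}<D<
\frac{3(3\gamma-4)^2}{(3\gamma-2)^2},\label{regD}\\
\max\left\{12-9\gamma-(3\gamma-2)\omega+(3\gamma-4)\sqrt{3D},\;
\frac{12\gamma-14}{5\gamma-6}-4D\right\}<v_2<\frac6{3\gamma-2}.
\label{regv}
\end{gather}
The lower bound on $D$ is the condition that the interval (\ref{regv})
be nonempty. The interval for $D$ is nonempty for every $\gamma>4/3$,
since then $3(5\gamma-6)>3\gamma-2$. The constant in Eq.~(\ref{bound})
is therefore optimal, and the stable range of $\gamma$ is much wider
than the one reported in Ref.~\cite{HHX}. An example that we use below
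is
\begin{equation}\label{example}
\gamma=2,\quad\omega=-\tfrac43,\quad v_2=\tfrac{17}{12},
\qquad\text{for which}\quad x_-=\tfrac12,\quad x_+=4 .
\end{equation}
Here the last inequality in Eq.~(\ref{region}) reads $46<64$.

\section{Nonlinear Stability of the ES State}\label{s:nonlinear}

In this section we study the exact homogeneous equations. We assume
Eq.~(\ref{region}), and that $V$ and $U$ are real analytic near
$\phi_0$ and $\psi_F$.

Take a diagonal Bianchi IX metric with mean scale factor $a$ and
anisotropies $\beta_1,\beta_2$. In conformal time $\eta$, and with
$\tilde a=a\sqrt\phi$, the action (\ref{action}) reduces to the
Lagrangian
\begin{align}
L&=-3\tilde a'^2+\frac D4\,\tilde a^2\frac{\phi'^2}{\phi^2}
+\frac12a^2\psi'^2+3\tilde a^2(\beta_1'^2+\beta_2'^2)-\cU,\\
\cU&=-3\tilde a^2\left[1-V_{\rm IX}(\beta)\right]
+a^4\left[V(\phi)+U(\psi)\right]+m\,a^{4-3\gamma}.
\end{align}
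Here a prime on a dynamical variable means $d/d\eta$,
$V_{\rm IX}=8(\beta_1^2+\beta_2^2)+O(\beta^3)$ is the Mixmaster
potential \cite{Misner}, and $m=\rho a^{3\gamma}$ is constant. The
Hamiltonian $H_m$ of this Lagrangian must vanish.

A perturbation may change $m$ from its static value $m_0=2/\gamma$. To
include all values at once we put $H=H_{m_0}$ and
\begin{equation}
K=a^{3\gamma-4}H,\qquad\text{so that}\qquad
H_m=a^{4-3\gamma}\,(K+m-m_0).
\end{equation}
The solutions with a given $m$ are then the orbits of $K$ on the level
$K=m_0-m$, in the time $d\tau=a^{4-3\gamma}d\eta$. Near the ES state,
$d\tau/dt$ is bounded above and below by positive constants. The
problem is thus the stability of an equilibrium of the unconstrained
Hamiltonian $K$.

In the actions of the linear modes, the common quadratic part of $K$
and $H$ is
\begin{equation}\label{K2}
K_2=w_+I_+-w_-I_-+\mu I_\psi+\sqrt8\,(I_1+I_2).
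\end{equation}
To check the signs, note that the kinetic energy of the two isotropic
gravitational modes is $\frac12B$. Their eigenvectors $(1,X_\pm)$ have
$X_\pm=-2(x_\pm+b)/(3q)$, so Eq.~(\ref{vieta}) gives
\begin{equation}\label{Xpm}
X_\pm^2=\frac23\,\frac{x_\pm+b}{x_\mp+b}.
\end{equation}
Hence $B$ is positive on the fast mode and negative on the slow one.
Since $K_2$ is indefinite, conservation of $K$ does not confine the
motion.

We use four known theorems about a real analytic Hamiltonian
$\sum_j\lambda_jI_j+\dots$ near an equilibrium. A resonance of order
$|\mathbf k|=\sum_j|k_j|$ is a relation $\mathbf k\cdot\lambda=0$ with a
nonzero integer vector $\mathbf k$. If there is none of order at most
four, the Hamiltonian has a Birkhoff form $K_2+K_4(I)+\dots$, with
$K_4$ quadratic in the actions.
\begin{itemize}
\item[(A)] For two degrees of freedom with $K_2=w_+I_+-w_-I_-$ and no
resonance of order at most four, the equilibrium is Lyapunov stable if
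$K_4\ne0$ on the ray $K_2=0$ \cite{Arnold}.
\item[(B)] For the same $K_2$ with $w_+=2w_-$, the equilibrium is
unstable if the resonant harmonic of the cubic part is nonzero
\cite{Markeev}.
\item[(C)] Suppose that there is no resonance of order at most four and
that $K_4$ is a nondegenerate quadratic form on the hyperplane $K_2=0$
of action space (isoenergetic nondegeneracy). Then invariant tori of
size $O(r)$ fill a fraction of the ball of radius $r$ that tends to one
as $r\to0$ \cite{KAM}.
\item[(D)] Let $\Lambda$ be the lattice of resonances, and suppose that
$|\mathbf k\cdot\lambda|\ge c|\mathbf k|^{-s}$ for all
$\mathbf k\notin\Lambda$, with $c,s>0$. Then there are $c',d>0$ such
that, on each small ball of radius $r$, a canonical transformation
differing from the identity by $O(r^2)$ splits the Hamiltonian into two
parts. The first Poisson commutes with every $\sum_j\alpha_jI_j$ with
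$\alpha\perp\Lambda$. The second has gradient $O(\exp(-c'r^{-d}))$
\cite{GDFGS}.
\end{itemize}

Our task is to verify their hypotheses. We first show that \emph{$K$
and $H$ have the same quartic Birkhoff form on $K_2=0$}. In Birkhoff
coordinates for $H$, expand $a^{3\gamma-4}=1+f_1+f_2+\dots$ in
homogeneous polynomials. Up to degree four,
\begin{equation}
K=K_2+f_1K_2+H_4(I)+f_2K_2 .
\end{equation}
Since no frequency vanishes, there is a linear function $\hat f$ with
$\{K_2,\hat f\}=-f_1$. The time-one flow of $K_2\hat f$ removes the
cubic term and adds $\frac12\{f_1K_2,K_2\hat f\}$ to the quartic one.
By the Leibniz rule this bracket is divisible by $K_2$, and so is its
average over the angles. Therefore $K_4-H_4$ is divisible by $K_2$, as
claimed.

Consider now the invariant subsystem in which the universe is isotropic
and the inflaton rests at $\psi_F$. In the variables
$u_{1,2}=\tilde a\,\phi^{\pm\sqrt{D/12}}$ the kinetic term is exactly
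$-3u_1'u_2'$. A linear change from $u_{1,2}-1$ to normal coordinates
$y,z$ therefore gives, for $m=m_0$,
\begin{gather}
L=\frac\nu2\left(z'^2-x_+z^2\right)-\frac\nu2\left(y'^2-x_-y^2\right)
-\cU_3-\cU_4-\dots,\\
\cU_3=\sum_{j=0}^3C_j\,y^{3-j}z^j,\qquad
\cU_4=\sum_{j=0}^4F_j\,y^{4-j}z^j,
\end{gather}
where $\nu>0$ is a normalization constant.

Suppose that $w_+/w_-\ne2,3$, and put $y=Y\cos\theta_-$ and
$z=Z\cos\theta_+$, with $\theta_\pm'=w_\pm$. Second-order averaging
gives
\begin{equation}
H_4=\langle\cU_4\rangle
+\tfrac12\langle y_2\,\partial_y\cU_3+z_2\,\partial_z\cU_3\rangle,
\end{equation}
where $y_2$ and $z_2$ are the forced solutions of
$\nu(y_2''+x_-y_2)=\partial_y\cU_3$ and
$\nu(z_2''+x_+z_2)=-\partial_z\cU_3$. The forces contain the
frequencies $0$, $2w_\pm$ and $w_+\pm w_-$. Adding their contributions,
we obtain
\begin{align}
H_4&=\frac38\left(F_0Y^4+F_4Z^4\right)+\frac14F_2Y^2Z^2
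+\frac{S_y-S_z}{2\nu},\label{H4}\\
S_y&=\frac{(3C_0Y^2+C_2Z^2)^2}{4x_-}-\frac{3C_0^2Y^4}{8x_-}
+\frac{C_2^2Z^4}{8(x_--4x_+)}+\frac{C_1^2Y^2Z^2}{4x_--x_+},\\
S_z&=\frac{(C_1Y^2+3C_3Z^2)^2}{4x_+}-\frac{3C_3^2Z^4}{8x_+}
+\frac{C_1^2Y^4}{8(x_+-4x_-)}+\frac{C_2^2Y^2Z^2}{4x_+-x_-}.
\end{align}
The ray $K_2=0$ is $x_+Z^2=x_-Y^2$. By (A), the state is stable in this
subsystem whenever
\begin{equation}
\cA\equiv H_4\big|_{Y^2=x_+/x_-,\;Z^2=1}\neq0 .
\end{equation}
The parameter $v_4$ does not appear in $\cU_3$. It enters $\cU_4$ only
through $v_4(\delta\phi)^4/24$, where $\delta\phi=\phi_yy+\phi_zz$ is
the linear part of $\phi-1$. Since
$\langle(\delta\phi)^4\rangle>0$, the coefficient $\cA$ is a strictly
increasing affine function of $v_4$, and it vanishes for exactly one
value of $v_4$.

This argument does not cover the quadratic potentials of Ref.~\cite{LC},
for which $v_3=v_4=0$. For them we evaluate $\cA$ at the point
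(\ref{example}). There $V+U_F=(17\phi^2+38\phi-7)/24$,
$\phi=(u_1/u_2)^3$ and $a^2=u_2^4/u_1^2$, so that
\begin{equation}
24\,\cU=-72u_1u_2+17u_1^2u_2^2+38\frac{u_2^5}{u_1}
-7\frac{u_2^8}{u_1^4}+24\frac{u_1^2}{u_2^4}.
\end{equation}
With $u_i=1+\xi_i$, the expansion is
\begin{align}
24\,\cU={}&9\xi_1^2-162\xi_1\xi_2+441\xi_2^2
+102\xi_1^3-432\xi_1^2\xi_2+918\xi_1\xi_2^2-492\xi_2^3\nonumber\\
&-207\xi_1^4+930\xi_1^3\xi_2-1323\xi_1^2\xi_2^2+228\xi_1\xi_2^3
+540\xi_2^4+\dots
\end{align}
The normal coordinates are given by $\xi_1=7(y+z)$ and $\xi_2=y-z$,
with $\nu=42$ and
\begin{equation}
\begin{gathered}
(C_0,C_1,C_2,C_3)=(823,\,3285,\,4926,\,2628),\\
(F_0,F_2,F_4)=-\tfrac12\,(20059,\,237429,\,73490).
\end{gathered}
\end{equation}
Equation (\ref{H4}) with $Y^2=8$ and $Z^2=1$ gives
$\cA\simeq7.06\times10^5$. One can see that $\cA\neq0$ without doing
the sum. All its terms are rational, those with the prime $31$ in the
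denominator add up to $-65C_2^2/(84\cdot124)$, and $31$ divides neither
$65$ nor $4926$.

By Eqs.~(\ref{par}) and (\ref{vieta}), $(\gamma,x_-,x_+)$ can replace
$(\gamma,\omega,v_2)$ as analytic coordinates on the connected set
$\gamma>4/3$, $0<x_-<x_+$. For fixed $\nu$ and $v_3=v_4=0$, the
function $(x_+-4x_-)\cA$ is real analytic on this set. It is nonzero at
one point, so its zeros form a relatively closed set of measure zero.
Since the equations are invariant under time reversal, stability holds
towards the past as well as the future.

\medskip\noindent\textbf{Result 3.} \emph{Let $w_+/w_-\ne2,3$ and
$\cA\ne0$. Every homogeneous and isotropic solution with
$\psi\equiv\psi_F$ that starts close enough to the ES state stays in any
prescribed neighborhood of it for $-\infty<t<\infty$. The condition
$\cA\ne0$ excludes a single value of $V''''(\phi_0)$. For quadratic
potentials, the hypotheses hold on an open subset of full measure of
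the region (\ref{region}), which contains the point
(\ref{example}).}\medskip

The scale factor of these solutions stays between two positive
constants, so their timelike and null geodesics are complete. A scalar
rolling on a flat potential acts in the homogeneous equations as a
fluid with $\gamma=2$. Result 3 therefore also applies to the static
regime of Refs.~\cite{dC07,LO}.

The resonance $w_+=2w_-$ is a true exception. It meets the region
(\ref{region}) for every $\gamma>4/3$, as one sees by taking $x_+=4x_-$
small. The cubic part of $K$ is $\cU_3+f_1K_2$, and the second term
contains only the harmonics $\theta_\pm$. The resonant harmonic is thus
$\frac14C_1Y^2Z\cos(\theta_+-2\theta_-)$. The coefficient $C_1$ is an
affine function of $v_3$ with slope $\frac12\phi_y^2\phi_z$, which is
nonzero by Eq.~(\ref{Xpm}). Theorem (B) now gives the following.

\medskip\noindent\textbf{Result 4.} \emph{If $w_+=2w_-$, the ES state
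is nonlinearly unstable for all values of $V'''(\phi_0)$ but at most
one, although all its linear perturbations are bounded.}\medskip

Next we let the inflaton move, keeping the universe isotropic. Suppose
that $(w_+,w_-,\mu)$ has no resonance of order at most four. The
Hamiltonian has no terms linear in $\psi-\psi_F$ or its momentum, so
$H_4$ reduces to Eq.~(\ref{H4}) at $I_\psi=0$. The derivative
$U''''(\psi_F)$ enters $H_4$ only through the term
$U''''(\psi_F)I_\psi^2/(16\mu^2)$. In the plane $K_2=0$, take as basis
the vector used to define $\cA$ and a vector with $I_\psi=1$. The
determinant of $H_4$ in this basis is an affine function of
$U''''(\psi_F)$ with slope $\cA/(16\mu^2)$. If $\cA\ne0$, theorem (C)
therefore applies for all values of $U''''(\psi_F)$ but one.

Finally we allow anisotropy as well. For almost every $(w_+,w_-,\mu)$,
the vector $(w_+,w_-,\mu,\sqrt8)$ is Diophantine. The five frequencies
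in Eq.~(\ref{K2}) then satisfy the hypothesis of (D), with $\Lambda$
generated by $(0,0,0,1,-1)$. The vector $(1,1,1,1,1)$ is orthogonal to
$\Lambda$, so in the new coordinates
\begin{equation}
J=I_++I_-+I_\psi+I_1+I_2\qquad\text{obeys}\qquad
\frac{dJ}{d\tau}=O\big(r\exp(-c'r^{-d})\big)
\end{equation}
in a ball of radius $r$. Unlike $K_2$, the function $J$ is comparable
to the squared distance from the equilibrium. An orbit that starts at a
small fixed fraction of $r$ must increase $J$ by an amount of order
$r^2$ in order to leave the ball, and this takes an exponentially long
time.

\medskip\noindent\textbf{Result 5.} \emph{(i) Let $\cA\ne0$ and let
$(w_+,w_-,\mu)$ have no resonance of order at most four. For all values
of $U''''(\psi_F)$ but one, the following holds. Among the homogeneous
and isotropic data within a distance $r$ of the ES state, with the
inflaton included, the fraction whose solutions remain within $O(r)$
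for all times tends to one as $r\to0$.}

\emph{(ii) For almost every $(\gamma,\omega,v_2,\mu)$ in the stable
region, and for any higher derivatives of $V$ and $U$, there are
$C,c,d>0$ with the following property. For small $r$, every diagonal
Bianchi IX solution that starts within a distance $r$ of the ES state,
with the inflaton included, remains within $Cr$ for}
\begin{equation}
|t|\le a_0\exp\left(c\,r^{-d}\right).
\end{equation}

\section{Classical Evolution of the Bubble in the Stable Background}
\label{s:bubble}

The bubble solutions of Ref.~\cite{LC} were obtained on backgrounds
excluded by Result 1, so in this section we check that a bubble also
grows on the stable ones. As in that work, we assume a thin spherical
wall and an exterior that remains exactly static. The wall considered
there absorbs the fluid. Since the fluid does not couple to $\psi$ in
Eq.~(\ref{action}), we instead let it cross the wall with a continuous
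stress tensor, and take a wall of pure tension,
$S_{ij}=-\sigma h_{ij}$. We restore $a_0$ and $\phi_0$, and denote the
latent heat by $\varepsilon>0$.

Let $h_{ij}$ be the metric of the wall and $\cK_{ij}^\pm$ its extrinsic
curvatures, with the normal $n$ pointing to the exterior $(+)$. The JBD
junction conditions are \cite{SM}
\begin{equation}
\cK^+_{ij}-\cK^-_{ij}
=-\frac1{\phi_0}\Big(S_{ij}-\frac{1+\omega}{D}\,S\,h_{ij}\Big),\qquad
\frac12\big(\cK^+_{ij}+\cK^-_{ij}\big)S^{ij}=T^+_{nn}-T^-_{nn},
\end{equation}
where $S=-3\sigma$ and $T^+_{nn}-T^-_{nn}=-\varepsilon$. No energy is
deposited on the wall, so $\sigma$ is constant. For the traces we find
$\cK^+-\cK^-=-3\omega\sigma/(D\phi_0)$ and
$\cK^++\cK^-=2\varepsilon/\sigma$. The wall therefore has constant mean
curvature in the static exterior,
\begin{equation}\label{Kplus}
\cK^+=\frac\varepsilon\sigma-\frac{3\omega\sigma}{2(2\omega+3)\phi_0}.
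\end{equation}
Equation (\ref{regD}) implies $D<3$, that is, $\omega<0$. Hence
$\cK^+>\varepsilon/\sigma>0$ for any tension. In every stable
background the back-reaction pushes the wall outwards, whereas in the
GR limit $\omega\to\infty$ it has the opposite sign.

Let $\zeta\in(0,\pi)$ be the polar angle of the wall on the
three-sphere, $\tanh\vartheta=a_0\,d\zeta/dt$ its velocity and $\tau_w$
its proper time. Then
\begin{equation}
a_0\frac{d\zeta}{d\tau_w}=\sinh\vartheta,\qquad
\cK^+=\frac{d\vartheta}{d\tau_w}+\frac2{a_0}\cot\zeta\,\cosh\vartheta .
\end{equation}
Direct differentiation shows that
\begin{equation}\label{E}
E=(\cosh\vartheta-1)\sin^2\zeta+\Pi(\zeta),\qquad
\Pi(\zeta)=\sin^2\zeta-\frac{a_0\cK^+}2(\zeta-\sin\zeta\cos\zeta),
\end{equation}
is conserved. For $E=0$, this is the equation found in Ref.~\cite{L12}
without back-reaction, with $\varepsilon/\sigma$ replaced by $\cK^+$.

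We have $d\Pi/d\zeta=\sin^2\zeta\,(2\cot\zeta-a_0\cK^+)$. Thus $\Pi$
rises from zero to a single maximum at $\cot\zeta_c=a_0\cK^+/2$, and
then falls to the negative value $-\pi a_0\cK^+/2$. A wall at rest at
$\zeta>\zeta_c$ accelerates outwards. After that $E-\Pi$ is positive
and increasing, so the velocity stays away from zero.

\medskip\noindent\textbf{Result 6.} \emph{Under the assumptions of this
section, a bubble that appears at rest with $\zeta>\zeta_c$ expands
monotonically and reaches the antipode $\zeta=\pi$ in a finite exterior
time. In every stable background and for all $\sigma,\varepsilon>0$,
the zero-energy bubble $E=0$ exists and is of this kind.}

\section{Conclusions}\label{s:concl}

We have examined when the static state of an Emergent Universe by
tunneling is classically stable.

In Sect.~\ref{s:bound} we proved that stability requires $c_s^2>1/3$,
for any number of scalars and barotropic fluids and any energy function
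$e$. The scalar force that stabilizes the radius of the universe also
strengthens the attraction between density perturbations, and it raises
the GR threshold from $1/5$ to $1/3$. The expectation of Ref.~\cite{LC}
about inhomogeneous modes thus fails for every $\gamma<4/3$. In
Sect.~\ref{s:linear} we showed that the JBD model has stable states for
every $\gamma>4/3$, and gave the exact region in
Eqs.~(\ref{region})--(\ref{regv}).

In Sect.~\ref{s:nonlinear} we passed from the linearized equations to
the exact homogeneous ones. For generic parameters, the ES state is
Lyapunov stable under isotropic perturbations with the inflaton at
rest. When the inflaton is excited, most small isotropic perturbations
remain small forever, and all small diagonal Bianchi IX perturbations
remain small for exponentially long times. The $2{:}1$ resonance shows
that such statements do not follow from the linear analysis. In
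Sect.~\ref{s:bubble} we found that, with a static exterior, a thin
vacuum wall sweeps the whole of the stable background.

Our nonlinear results concern homogeneous perturbations only, and
nonlinear stability without symmetry remains open. We have not
recomputed the nucleation rate, constructed the interior of the bubble,
or removed the assumption that the exterior stays static. Quantum decay
of the geometry \cite{MV,LO,recent} is a separate question. On the
three-sphere, a static model with $c_s^2\le1/3$ must leave the class of
Sect.~\ref{s:bound}, for instance through derivative couplings or
anisotropic stresses.

\end{document}
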